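\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\ii}{{\rm i}}
\newcommand{\av}[1]{\left<#1\right>}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\core}{core}

\begin{document}

\begin{center}
{\Large\bf New Littlewood identities from the averaging method:\\[4pt]
all Gaussian measures that turn Schur functions into roots of unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Mironov and Morozov reproduced the classical Littlewood identities by averaging the Cauchy identity with five Gaussian measures, and asked which weights can be obtained in this way. We construct an infinite hierarchy of further measures, with explicit averages built from iterated 2-quotients of Young diagrams. It gives uncountably many new Littlewood identities with coefficients $\pm1,\pm\ii$. We prove that the hierarchy contains every Gaussian measure, of arbitrary covariance, whose Schur averages are all roots of unity. We also prove that exactly eight sets of Young diagrams can be summed by a Gaussian average, and give a criterion of Gaussianity for weights of at most exponential growth.
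\end{abstract}

\section{Introduction}

A weighted sum of Schur functions has a closed form only for exceptional weights, and one would like to know what singles them out. The oldest example is
\begin{equation}\label{A}
\sum_R S_R=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}
\end{equation}
Morozov \cite{Mor} noticed that there is a Gaussian measure on the power sums with $\av{S_R}=1$ for all $R$. Mironov and Morozov \cite{MM} developed this into a method, the combinatorial Borel transform: if $\av{S_R}=\alpha_R$, the Cauchy identity gives
\begin{equation}\label{F}
F\{p\}:=\sum_R\alpha_RS_R\{p\}=\av{\exp\sum_k\frac{p_k\bar p_k}{k}}_{\bar p}
\end{equation}
and the right side is elementary when the measure is Gaussian. Their five measures {\bf A}--{\bf E} reproduce identities from \cite[Sec.~I.5]{Mac}. Two of these measures also arise from traces of large orthogonal and symplectic matrices \cite{DS}. It was left open in \cite{MM} for which $\alpha_R$ the measure is Gaussian, and whether the transform can be inverted.

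Many other Littlewood-type identities are known. They include sums with several parameters \cite{JZ}, Kawanaka's sum with hook weights \cite{Kaw,IW}, sums over diagrams with empty 2-core \cite{LRW,Alb1}, a refinement by the 2-core \cite{Rim}, and sums over asymmetric diagrams \cite{CJ}. These works evaluate particular sums. The closest classification known to us is that of multiplicity-free super vector spaces \cite{Pec}, where the product is assumed from the outset to be the character of a supersymmetric algebra.

Here we treat the weights as the unknowns, and obtain four results.
\begin{itemize}
\item[(I)] There are new families of Gaussian measures whose averages factorize over the $\ell$-core and $\ell$-quotient, for every $\ell\ge2$. Iterating the case $\ell=2$ gives the sum formulas (\ref{T1})--(\ref{T3}). Measures {\bf A}, {\bf D}, {\bf E} form the lowest layer of this hierarchy, and {\bf B}, {\bf C} are its degenerations.
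\item[(II)] The hierarchy is complete. Up to a factor $z^{|R|}$, it contains every Gaussian average for which all $\av{S_R}$ are roots of unity. For the covariance used in \cite{MM}, it contains every average with $|\av{S_R}|=1$.
\item[(III)] Exactly eight Gaussian averages have all $\av{S_R}\in\{0,1\}$, and exactly six have all $\av{S_R}=\pm1$.
\item[(IV)] Weights of at most exponential growth are Gaussian if and only if $F$ has no zeros. Consequently, (II) and (III) also cover product formulas with factors in three or any bounded number of variables.
\end{itemize}
To our knowledge these statements are new. The identities that appear in (III) are classical, and only the completeness of the two lists is claimed.

Section 2 presents the simplest new measure, and section 3 derives (I). Section 4 proves (IV) and shows that integrality fixes the covariance. Section 5 proves (II) and (III), and section 6 lists what remains open.

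\paragraph{Notation.}
$S_R$ is the Schur function of the variables $x_i$, or of $p_k=\sum_ix_i^k$. The transposed diagram is $R^\vee$, and we call $|R|$ the level. We write $r_R$ and $c_R$ for the numbers of rows and of columns of odd length, $\nu_R=\sum_i(i-1)R_i$, and $\ii=\sqrt{-1}$. The coefficient of $x^n$ in a series $f$ is $f_n$, with $f_n=0$ for $n<0$.

Given $\ell\geq 2$, choose $N$ divisible by $2\ell$ and not smaller than the number of rows of $R$, and put $l_i=R_i+N-i$. Suppose that $n_s$ of the $l_i$ have the form $\ell a+s$, where $0\le s<\ell$. The corresponding values of $a$ are the numbers $R^{(s)}_i+n_s-i$ for a diagram $R^{(s)}$, and these $\ell$ diagrams form the $\ell$-quotient. Removing border strips of length $\ell$ for as long as possible leaves the $\ell$-core. A diagram is determined by its core and quotient, which can be prescribed arbitrarily, and $|R|=|\core R|+\ell\sum_s|R^{(s)}|$ \cite[Sec.~I.1, Ex.~8]{Mac}. We put $\sgn_\ell(R)=(-1)^h$, where $h$ is the total height of the removed strips, the height being the number of rows minus one.

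\section{Basic example of a new measure}

\subsection{Gaussian averages as products}

An average is a linear functional on polynomials in $p_k$ with $\av1=1$. Equivalently, it is a set of weights $\alpha_R$ with $\alpha_\emptyset=1$. We call it Gaussian if it obeys the Wick rule, that is,
\begin{equation}\label{G}
\log F=\sum_k\frac{m_kp_k}{k}+\frac12\sum_{k,l}\frac{C_{kl}\,p_kp_l}{kl},\qquad m_k=\av{p_k},\quad C_{kl}=\av{p_kp_l}-m_km_l
\end{equation}
The means and the covariance may be complex, and $C$ may be degenerate or non-diagonal. In the variables $x_i$, (\ref{G}) reads
\begin{equation}\label{fg}
F=\prod_if(x_i)\prod_{i<j}g(x_i,x_j),\qquad
\log g(x,y)=\sum_{k,l}\frac{C_{kl}x^ky^l}{kl},\qquad
\log f(x)=\sum_k\frac{m_kx^k}{k}+\frac12\log g(x,x)
\end{equation}
The rescaling $x\to zx$ multiplies $\alpha_R$ by $z^{|R|}$. At the first two levels,
\begin{equation}\label{lev2}
\alpha_{[1]}=f_1,\qquad \alpha_{[2]}=f_2,\qquad \alpha_{[2]}+\alpha_{[1,1]}=f_1^2+C_{11}
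\end{equation}

All measures of \cite{MM} have the {\it standard covariance} $C_{kl}=k\delta_{kl}$, or $g=1/(1-xy)$:
\begin{equation}\label{std}
d\mu\sim\prod_k\exp\left(-\frac{(p_k-m_k)^2}{2k}\right)dp_k
\end{equation}
Such a measure is specified by one series $f$ with $f(0)=1$, and we denote its weights by $\alpha^f_R$. The classical identities \cite[Sec.~I.5, Ex.~7, 8]{Mac} state that
\begin{equation}\label{E}
\alpha^f_R=t^{c_R}\quad\text{for}\quad f=\frac1{1-tx},\qquad\qquad
\alpha^f_R=t^{r_R}\quad\text{for}\quad f=\frac{1+tx}{1-x^2}
\end{equation}
This is measure {\bf E} and its transpose. Measure {\bf A} is the case $t=1$, {\bf B} and {\bf C} are the cases $t=0$, and {\bf D} is a case with $t=\pm\ii$.

\subsection{A measure with imaginary means}

Write each index as $k=2^ab$ with $b$ odd, and shift the centres of the Gaussians along the imaginary axis:
\begin{equation}\label{MF}
\text{\bf Measure F:}\qquad\av{S_R}^{\bf F}=\ii^{\,\rho(R)}:\qquad
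d\mu^{\bf F}\sim\prod_{k=2^ab}\exp\left(-\frac{(p_k-2^a\,\ii^{\,b})^2}{2k}\right)dp_k
\end{equation}
The exponent is defined recursively through the 2-quotient,
\begin{equation}
\rho(\emptyset)=0,\qquad\rho(R)=r_R+\rho(R^{(0)})+\rho(R^{(1)})
\end{equation}
For a single row of length $n$ it is the sum of the binary digits of $n$. The first averages are
\[
\begin{array}{c|c|cc|ccc|ccccc}
R&[1]&[2]&[1^2]&[3]&[2,1]&[1^3]&[4]&[3,1]&[2,2]&[2,1^2]&[1^4]\\ \hline
\av{S_R}^{\bf F}&\ii&\ii&-\ii&-1&\ii&1&\ii&-\ii&-1&\ii&-\ii
\end{array}
\]
For instance, the table gives $\av{p_1^4}=\ii-3\ii-2+3\ii-\ii=-2$, which is the fourth moment of a Gaussian with mean $\ii$ and variance 1. The corresponding sum formula is
\begin{equation}\label{basic}
\boxed{\sum_R\ii^{\,\rho(R)}S_R=\prod_i\prod_{a\ge0}\Big(1+\ii\, x_i^{2^a}\Big)\prod_{i<j}\frac1{1-x_ix_j}}
\end{equation}
We derive it in the next section as a special case.

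\section{Factorization over cores and quotients}

\subsection{Averages as Pfaffians}

We use the Pfaffian method for Littlewood sums \cite{Ste,IW}. Its input is the identity \cite{LLT,Ste}
\begin{equation}
\Pf\left(\frac{x_i-x_j}{1-x_ix_j}\right)_{i,j=1}^N=\prod_{i<j}\frac{x_i-x_j}{1-x_ix_j},\qquad N\ \text{even}
\end{equation}
Setting $x_N=-1$ gives the version for an odd number of variables, in which the matrix is bordered by a column of ones. Multiply either version by $\prod_if(x_i)$. The right side becomes $\prod_{i<j}(x_i-x_j)\cdot F$, and the coefficient of $x_1^{l_1}\cdots x_N^{l_N}$ in it is $\alpha^f_R$.

To express the left side, introduce Grassmann variables $\xi_0,\xi_1,\ldots$ and put
\begin{equation}\label{om}
A^f(x,y)=\sum_{a,b}A^f_{ab}x^ay^b=f(x)f(y)\frac{x-y}{1-xy},\qquad
\omega_f=\frac12\sum_{a,b}A^f_{ab}\,\xi_a\xi_b,\qquad\theta_f=\sum_af_a\xi_a
\end{equation}
Then, for any $N$ not smaller than the number of rows and $l_i=R_i+N-i$,
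\begin{equation}\label{pf}
\alpha^f_R=\text{coefficient of }\ \xi_{l_1}\cdots\xi_{l_N}\ \text{ in }\
\begin{cases}e^{\omega_f}&N\text{ even}\\ \theta_f\,e^{\omega_f}&N\text{ odd}\end{cases}
\end{equation}

\subsection{Derivation of the factorization formula}

Fix $\ell\ge2$. For each $j=1,\ldots,\ell-1$ choose one of the two roots $\lambda_j=e^{\pm\ii\pi j/\ell}$, and put $\varphi(x)=\prod_j(1-\lambda_jx)$. We claim that for {\it every} series $u$ with $u(0)=1$
\begin{equation}\label{fact}
\boxed{f(x)=\varphi(x)\,u(x^\ell)\quad\Longrightarrow\quad
\alpha^f_R=\sgn_\ell(R)\;\alpha^\varphi_{\core R}\;\prod_{s=0}^{\ell-1}\alpha^u_{R^{(s)}}}
\end{equation}
This has the same shape as Littlewood's factorization of a Schur function at variables twisted by roots of unity (see \cite{Alb2}). Here, however, it is the averages that factorize, and nonempty cores contribute.

Let $\kappa=\prod_j(-\lambda_j)$. The numbers $\lambda_j^{\pm1}$ are all the $2\ell$-th roots of unity other than $\pm1$, so
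\[
\varphi(x)\varphi(1/x)\,(x-1/x)=\kappa\,x^{1-\ell}\,\frac{1-x^{2\ell}}{1-x^2}\,(x-1/x)=\kappa\,(x^\ell-x^{-\ell})
\]
Hence the polynomial $\varphi(x)\varphi(y)(x-y)-\kappa(x^\ell-y^\ell)$ vanishes on $xy=1$. It is antisymmetric and has degree at most $\ell$ in each variable. It therefore equals $(1-xy)\sum_{s,s'=0}^{\ell-1}D_{ss'}x^sy^{s'}$ with an antisymmetric matrix $D$. Substituting into (\ref{om}), we find
\begin{equation}
A^f(x,y)=\kappa\,A^u(x^\ell,y^\ell)\sum_{s=0}^{\ell-1}(xy)^s+u(x^\ell)u(y^\ell)\sum_{s,s'}D_{ss'}x^sy^{s'}
\end{equation}
Let $\omega^{(s)}$ and $\theta^{(s)}$ be $\omega_u$ and $\theta_u$ with each $\xi_a$ replaced by $\xi_{\ell a+s}$. Then $\omega_f=\kappa\sum_s\omega^{(s)}+\frac12\sum_{s,s'}D_{ss'}\theta^{(s)}\theta^{(s')}$, and
\begin{equation}\label{expo}
e^{\omega_f}=\sum_I\Pf(D_I)\prod_{s\in I}\theta^{(s)}\prod_{s=0}^{\ell-1}e^{\kappa\omega^{(s)}}
\end{equation}
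The sum runs over subsets $I\subset\{0,\ldots,\ell-1\}$ of even size. Both the submatrix $D_I$ and the product over $I$ are taken in decreasing order.

Take $N$ divisible by $2\ell$. Reorder $\xi_{l_1}\cdots\xi_{l_N}$ by decreasing residue of $l_i$ modulo $\ell$, keeping the order within each residue class, and let $\varepsilon(R)$ be the resulting sign. Only $I=\{s:n_s\text{ is odd}\}$ contributes to this monomial in (\ref{expo}). Applying (\ref{pf}) for $u$ to each class gives
\begin{equation}\label{raw}
\alpha^f_R=\varepsilon(R)\,\kappa^{\sum_s\lfloor n_s/2\rfloor}\Pf(D_I)\prod_s\alpha^u_{R^{(s)}}
\end{equation}
Removing a border strip replaces one $l_i$ by the vacant value $l_i-\ell$, and the height of the strip is the number of $l_j$ that are jumped over. The numbers $n_s$ and the order within each class do not change. Thus $\varepsilon(R)=\sgn_\ell(R)\,\varepsilon(\core R)$. Comparing (\ref{raw}) with the same formula for $\core R$ and $u=1$ proves (\ref{fact}).

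\subsection{The hierarchy of sum formulas}

For $\ell=2$ we have $\varphi=1+\eta x$ with $\eta=\pm\ii$. The prefactor in (\ref{fact}) does not depend on $u$, so we can find it by taking $u=1/(1-x)$. Then all $\alpha^u_Q=1$, while $\alpha^f_R=\eta^{r_R}$ by (\ref{E}). Hence
\begin{equation}\label{dbl}
\boxed{f(x)=(1+\eta x)\,u(x^2),\quad\eta=\pm\ii\quad\Longrightarrow\quad
\alpha^f_R=\eta^{r_R}\,\alpha^u_{R^{(0)}}\,\alpha^u_{R^{(1)}}}
\end{equation}
This rule can be iterated. Put $r_0(R)=r_R$ and $r_{a+1}(R)=r_a(R^{(0)})+r_a(R^{(1)})$, and define $c_a(R)$ from $c_R$ in the same way. So $r_a(R)$ counts the odd rows in all $2^a$ diagrams obtained by taking the 2-quotient $a$ times. For any $d\ge0$, any $t$, and any choice of $\eta_a=\pm\ii$, we obtain from (\ref{E}) and (\ref{dbl})
\begin{align}
\sum_Rt^{c_d(R)}\prod_{a<d}\eta_a^{r_a(R)}\;S_R&=\prod_i\left[\frac1{1-t\,x_i^{2^d}}\prod_{a<d}\Big(1+\eta_ax_i^{2^a}\Big)\right]\prod_{i<j}\frac1{1-x_ix_j}\label{T1}\\
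\sum_Rt^{r_d(R)}\prod_{a<d}\eta_a^{r_a(R)}\;S_R&=\prod_i\left[\frac{1+t\,x_i^{2^d}}{1-x_i^{2^{d+1}}}\prod_{a<d}\Big(1+\eta_ax_i^{2^a}\Big)\right]\prod_{i<j}\frac1{1-x_ix_j}\label{T2}\\
\sum_R\prod_{a\ge0}\eta_a^{r_a(R)}\;S_R&=\prod_i\left[\prod_{a\ge0}\Big(1+\eta_ax_i^{2^a}\Big)\right]\prod_{i<j}\frac1{1-x_ix_j}\label{T3}
\end{align}
For (\ref{T3}), note that all diagrams of the $d$-th generation are empty once $2^d>|R|$. The classical identities (\ref{E}) are the layer $d=0$.

The measures are given by (\ref{std}), with the means read off from (\ref{fg}). In the case (\ref{T3}) we use
\[
\log(1+\eta y)=\frac12\log(1+y^2)+\sum_{b\ {\rm odd}}\frac{\eta^by^b}{b},\qquad\prod_{a\ge1}\big(1+x^{2^a}\big)=\frac1{1-x^2}
\]
and get $m_{2^ab}=2^a\eta_a^b$ for odd $b$. The choice $\eta_a=\ii$ for all $a$ proves (\ref{MF}) and (\ref{basic}).

\subsection{Skew functions and the inverse transform}

For the standard covariance, $F\{p+p'\}=F\{p\}F\{p'\}\exp\sum_kp_kp'_k/k$. The coefficient of $S_Q\{p'\}$ gives the skew version of every formula above:
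\begin{equation}
\sum_R\alpha^f_R\,S_{R/Q}=F\cdot\sum_P\alpha^f_P\,S_{Q/P}
\end{equation}
The transform of \cite{MM} sends $\sum_Ra_RS_R\{p\}$ to $\av{\sum_Ra_RS_R\{p\}S_R\{\bar p\}}_{\bar p}=\sum_Ra_R\alpha_RS_R\{p\}$. For the weights (\ref{T1})--(\ref{T3}) with $t\ne0$, the substitution $\eta_a\to-\eta_a$, $t\to1/t$ replaces $\alpha_R$ by $1/\alpha_R$. Each of these transforms is therefore inverted by another Gaussian average from the same hierarchy.

\section{Which weights are Gaussian}

\subsection{Absence of zeros}

{\it Suppose that $|\alpha_R|\le KM^{|R|}$. For every $n$, the restriction of $F$ to $p_{n+1}=p_{n+2}=\ldots=0$ is an entire function of $p_1,\ldots,p_n$. The average is Gaussian if and only if none of these functions has a zero.}

\medskip

The argument is the one behind Hudson's theorem in quantum mechanics \cite{Hud}. For $0<q<1/M$ the sum $K_q^2=\sum_R|\alpha_R|^2q^{2|R|}$ is finite, since the number of diagrams grows subexponentially. The Cauchy--Schwarz inequality and the Cauchy identity give
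\begin{equation}\label{CS}
\sum_R|\alpha_R|\,|S_R\{p\}|\le K_q\exp\sum_{k\le n}\frac{|p_k|^2}{2kq^{2k}}
\end{equation}
The same estimate for the tails shows locally uniform convergence, so the restriction is entire. If it has no zeros, it equals $e^G$ with $G$ entire, and ${\rm Re}\,G$ grows at most quadratically. By the Borel--Carath\'eodory inequality, $G$ has degree at most two on every complex line through the origin. Thus $G$ is a polynomial of degree at most two. This holds for all $n$, which is (\ref{G}). The converse is clear.

As a consequence, suppose that for some $L$
\[
F=\prod_{k=1}^L\ \prod_{i_1<\ldots<i_k}g_k(x_{i_1},\ldots,x_{i_k})
\]
where each $g_k$ is a symmetric series equal to 1 when one argument vanishes. Then $\log F$ involves only monomial symmetric functions with at most $L$ parts, so it has degree at most $L$ in the $p_k$. Each restriction of $F$ is the exponential of a polynomial and has no zeros. If the weights grow at most exponentially, $F$ is therefore Gaussian. This proves (IV).

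\subsection{Integrality fixes the covariance}\label{cov}

{\it Suppose that the average is Gaussian and that each $\alpha_R$ is zero or a root of unity. Then, for some root of unity $\zeta$,}
\begin{equation}\label{three}
\boxed{g=1\qquad\text{or}\qquad g=\frac1{1-\zeta xy}\qquad\text{or}\qquad g=1+\zeta xy}
\end{equation}

We first bound the covariance. Since $|\alpha_R|\le1$, (\ref{CS}) holds for every $q<1$. Substitute $p_k=\tau\sqrt k\,q^kz_k$, with finitely many nonzero $z_k$, and compare with (\ref{G}) as $\tau\to\infty$ in each complex direction. Letting $q\to1$, we get $|\sum_{k,l}C_{kl}z_kz_l/\sqrt{kl}|\le\sum_k|z_k|^2$. Polarization then gives $|C_{kl}|\le\sqrt{kl}$.

For any automorphism $\sigma$ of $\overline{\mathbb Q}$, the weights $\sigma(\alpha_R)$ satisfy the same hypotheses and have covariance $\sigma(C_{kl})$. Hence
\begin{equation}\label{bound}
|\sigma(C_{kl})|\le\sqrt{kl}\qquad\text{for all }\sigma,k,l
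\end{equation}
On the other hand, $f(x)=F(x)$ and $g(x,y)=F(x,y)/(f(x)f(y))$ have algebraic integer coefficients. We will use that a nonzero algebraic integer has a conjugate of modulus at least 1.

Suppose that $C_{kl}\ne0$ for some $k\neq l$, and take such a pair with $k+l$ minimal. All terms of $\log g$ of lower degree are powers of $xy$. The coefficient of $x^ky^l$ in $g$ is therefore exactly $C_{kl}/(kl)$. This is a nonzero algebraic integer, yet by (\ref{bound}) all its conjugates have modulus at most $1/\sqrt{kl}<1$. The contradiction shows that $C_{kl}=kv_k\delta_{kl}$, so $g=\exp\sum_kv_kw^k/k$ with $w=xy$.

Call a series of this form admissible if its coefficients are algebraic integers and all $|\sigma(v_k)|\le1$. Our $g$ is admissible, so by Kronecker's theorem $v_1$ is zero or a root of unity. Let two admissible series first differ by $\delta\,w^n$. Then $v_n-\tilde v_n=n\delta$. Choosing $\sigma$ with $|\sigma(\delta)|\ge1$, we see that $n\le2$, and that $n=2$ forces $v_2=-\tilde v_2\ne0$.

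Now compare $g$ with the admissible series $1/(1-v_1w)$, which has $\tilde v_k=v_1^k$. Either they coincide, or $v_2=-v_1^2\neq 0$. In the second case $g$ agrees through order $w^2$ with the admissible series $1+v_1w$, and so equals it. This proves (\ref{three}).

\section{Completeness of the list}

We will repeatedly compare two Gaussian averages with the same $g$. If $f=f^0+\delta\,x^n+O(x^{n+1})$, then $F=F^0(1+\delta\,p_n+\ldots)$, where the dots have level greater than $n$. Recall that $p_n=\sum_j(-1)^jS_{[n-j,1^j]}$. So the weights agree below level $n$, and on the hooks of level $n$
\begin{equation}\label{hook}
\alpha_{[n-j,1^j]}=\alpha^0_{[n-j,1^j]}+(-1)^j\delta
\end{equation}

\subsection{Weights of modulus one with the standard covariance}\label{unit}

{\it All $|\alpha^f_R|=1$ if and only if the weights are those of (\ref{T1}) or (\ref{T2}) with $|t|=1$, or those of (\ref{T3}).}

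\medskip

Only necessity needs proof. Assume that $|\alpha^f_R|=1$ for all $|R|\le L$, where $L\ge2$, and put $t=f_1$. We show that, modulo $x^{L+1}$,
\begin{equation}\label{alt}
\begin{array}{ll}
f=\dfrac1{1-tx}\quad\text{or}\quad f=\dfrac{1+tx}{1-x^2}&\qquad\text{if }t\ne\pm\ii\\[12pt]
\dfrac{f}{1+tx}\ \text{ is an even series}&\qquad\text{if }t=\pm\ii
\end{array}
\end{equation}

{\bf 1.} Let $t\ne\pm\ii$. By (\ref{lev2}), $\alpha_{[2]}+\alpha_{[1,1]}=t^2+1\ne0$. Two unit vectors with a nonzero sum are determined by that sum up to order, so $f_2=t^2$ or $f_2=1$. Thus $f$ agrees through $x^2$ with one of the two series in (\ref{E}), which we call $f^0$. Suppose that they first differ by $\delta\,x^n$ with $3\le n\le L$.

Choose $j\in\{0,1\}$ with $n-j$ odd. The neighbouring hooks $[n-j,1^j]$ and $[n-j-1,1^{j+1}]$ both have $j+1$ odd rows, and their transposes both have $j+1$ odd columns. For either $f^0$ there are therefore two neighbouring hooks with the same weight $w$, where $|w|=1$. By (\ref{hook}), $|w+\delta|=|w-\delta|=1$. This forces $\delta=0$, a contradiction.

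\medskip

{\bf 2.} Let $t=\pm\ii$. Suppose that the first odd term of $f/(1+tx)$ is $\delta\,x^n$, with $3\le n\le L$. Let $u(x^2)$ be the even part of this series, and put $f^0=(1+tx)u(x^2)$. Its weights $\alpha^0_R$ agree with $\alpha^f_R$ below level $n$.

Apply (\ref{dbl}) to the diagram with empty core and quotient $(Q,\emptyset)$. This shows that $|\alpha^u_Q|=1$ whenever $2|Q|<n$. Since $n$ is odd, both components of the quotient of any diagram of level $n$ obey this inequality. So $|\alpha^0_R|=1$ at level $n$ as well.

Put $K_j=(-1)^j\alpha^0_{[n-j,1^j]}$ for $0\le j<n$. By (\ref{hook}), $|K_j|=|K_j+\delta|=1$. Each $K_j$ is thus one of the two intersection points $w,w'$ of two unit circles, and $w+w'=-\delta$ (the points may coincide). Let $k$ of the $K_j$ be equal to $w$ and the remaining $n-k$ to $w'$. The sum of the $K_j$ is the mean $m_n$ for $f^0$, which equals $t^n$ by (\ref{fg}) because $n$ is odd. Therefore
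\begin{equation}
1=|kw+(n-k)w'|^2=(n-2k)^2+k(n-k)|\delta|^2
\end{equation}
As $n$ is odd, $(n-2k)^2\ge1$. Hence $k(n-k)=0$ and $n=1$, a contradiction. This proves (\ref{alt}).

\medskip

Now let all $|\alpha^f_R|=1$. By (\ref{alt}), either $f$ is one of the series (\ref{E}), or $f=(1+\eta_0x)u(x^2)$ with $\eta_0=\pm\ii$. In the second case (\ref{dbl}) shows that all $|\alpha^u_Q|=1$, and we repeat the argument with $u$. If the process stops after $d$ steps, we obtain (\ref{T1}) or (\ref{T2}). If it never stops, we obtain (\ref{T3}).

\subsection{Roots of unity with arbitrary covariance}

{\it A Gaussian average has all $\av{S_R}$ equal to roots of unity if and only if $\av{S_R}$ is $z^{|R|}$ times a weight from (\ref{T1})--(\ref{T3}), with $z$ and $t$ roots of unity.}

\medskip

Again only necessity needs proof. By (\ref{three}), after rescaling by a root of unity, $g$ is $1/(1-xy)$, $1$ or $1+xy$. In the first case section \ref{unit} applies. There $t$ is the weight of the single row of length $2^d$, so it is a root of unity. It remains to exclude the other two cases.

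\medskip

{\bf 1.} For $g=1$ the average is the evaluation at $p_k=m_k$, so it is multiplicative. Rescale so that $\alpha_{[1]}=1$. By (\ref{lev2}), $\alpha_{[2]}=a$ and $\alpha_{[1,1]}=\bar a$ with $a=e^{\pm\ii\pi/3}$. The Pieri rule gives $\alpha_{[3]}+\alpha_{[2,1]}=a$ and $\alpha_{[2,1]}+\alpha_{[1^3]}=\bar a$. Hence
\[
\{\alpha_{[3]},\alpha_{[2,1]}\}=\{1,a^2\},\qquad\{\alpha_{[2,1]},\alpha_{[1^3]}\}=\{1,\bar a^2\}
\]
It follows that $\alpha_{[2,1]}=1$ and $\alpha_{[3]}=a^2$. Then $\alpha_{[2,2]}=\alpha_{[2]}^2-\alpha_{[1]}\alpha_{[3]}=0$, which is not a root of unity.

\medskip

{\bf 2.} For $g=1+xy$ we need the weights of two-row and one-column diagrams. The former are the coefficients of $x^{a+1}y^b$ in $(x-y)F(x,y)$. The latter follow by setting $p_k=-x^k$ in (\ref{G}), which gives $g(x,x)/f(x)$. Thus
\begin{equation}\label{tworow}
\alpha_{[a,b]}=f_af_b-f_{a+1}f_{b-1}+f_{a-1}f_{b-1}-f_af_{b-2},\qquad
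\sum_n\alpha_{[1^n]}(-x)^n=\frac{1+x^2}{f(x)}
\end{equation}
Since $1+xy$ and $1/(1-xy)$ agree through degree three, $\alpha_R=\alpha^f_R$ for $|R|\le3$. So (\ref{alt}) holds with $L=3$.

If $t\ne\pm\ii$, then $(f_1,f_2,f_3)$ is $(t,t^2,t^3)$ or $(t,1,t)$. In both cases (\ref{tworow}) gives $\alpha_{[2,2]}=0$.

If $t=\pm\ii$, then $f=(1+tx)(1+\beta x^2+\gamma x^4)+O(x^5)$, and (\ref{tworow}) gives
\[
\alpha_{[2]}=\beta,\qquad\alpha_{[4]}=\gamma,\qquad\alpha_{[2,2]}=\beta^2-1,\qquad
\alpha_{[3,3]}=\beta(1-\gamma),\qquad\alpha_{[1^4]}=\beta^2-\gamma
\]
If all of these had modulus one, the four points $0,1,\beta^2,\gamma$ would be at unit distance from each other. This is impossible in the plane, and (II) is proved.

\medskip

The real weights in the list are easy to extract. If all $z^{|R|}\alpha^f_R=\pm1$, then (\ref{lev2}) shows that $z^2$ is real. For $z=\pm1$ we have $f_1=\pm1$ and $f=1/(1\mp x)$. For $z=\pm\ii$ we have $f=(1+\eta x)u(x^2)$ with $u_1=f_2=\pm1$, so $u=1/(1\mp x)$. Then $f$ is one of the series (\ref{E}) at $t=\eta$. Since $\eta^{c_R-|R|}=(-1)^{\nu_R}$, there are exactly six solutions:
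\begin{equation}
(\pm1)^{|R|},\qquad(\pm1)^{|R|}(-1)^{\nu_R},\qquad(\pm1)^{|R|}(-1)^{\nu_{R^\vee}}
\end{equation}
In particular, the new identities cannot be found by looking at signs alone.

\subsection{Sums over sets of diagrams}

{\it The sum $\sum_{R\in\mathcal S}S_R$ over a set $\mathcal S\ni\emptyset$ is Gaussian if and only if $\mathcal S$ is one of the following eight sets:}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\mathcal S&g&f&(f_1,f_2)\\ \hline
\{\emptyset\}&1&1&(0,0)\\
\text{at most one row}&1&1/(1-x)&(1,1)\\
\text{at most one column}&1&1+x&(1,0)\\ \hline
\text{all columns even}&1/(1-xy)&1&(0,0)\\
\text{all rows even}&1/(1-xy)&1/(1-x^2)&(0,1)\\
\text{all diagrams}&1/(1-xy)&1/(1-x)&(1,1)\\ \hline
(a_1,\ldots,a_h\,|\,a_1+1,\ldots,a_h+1)&1+xy&1&(0,0)\\
(a_1+1,\ldots,a_h+1\,|\,a_1,\ldots,a_h)&1+xy&1+x^2&(0,1)
\end{array}
\]
The last two lines use Frobenius notation. All eight sums are classical \cite[Sec.~I.5, Ex.~4, 5, 9]{Mac}, so we only have to show that there are no others.

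Let all $\alpha_R\in\{0,1\}$. Then (\ref{three}) holds, and $C_{11}$ is an integer, so $C_{11}\in\{0,\pm1\}$. If $C_{11}=-1$, then (\ref{lev2}) forces $m_1=f_1=1$, and $\av{p_1^3}=m_1^3+3m_1C_{11}=-2$. This is impossible, because $p_1^3$ is a positive combination of Schur functions. So $g$ is one of the three series in the table. By (\ref{lev2}), the triple $(g,f_1,f_2)$ either occurs in the table or equals $(1+xy,1,1)$.

Suppose that it occurs in the table, and that $f$ first differs from the tabulated series by $\delta\,x^n$ with $n\ge3$. The set of all diagrams contains every hook. Each of the other seven sets contains at most one hook of level $n$, and none of them contains $[2,1]$. In every case two neighbouring hooks of level $n$ have the same weight $w\in\{0,1\}$. By (\ref{hook}), both $w+\delta$ and $w-\delta$ lie in $\{0,1\}$, so $\delta=0$. Hence $f$ is the tabulated series.

Finally, take $(g,f_1,f_2)=(1+xy,1,1)$. Up to level three the covariance is the standard one, so the same comparison with (\ref{A}) gives $f_3=1$. Then $\alpha_{[2,2]}=0$ by (\ref{tworow}). From
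\[
p_1^4=S_{[4]}+3S_{[3,1]}+2S_{[2,2]}+3S_{[2,1^2]}+S_{[1^4]}
\]
we get $\av{p_1^4}\le8$. But the Wick rule with $m_1=C_{11}=1$ gives $\av{p_1^4}=10$. This contradiction completes the proof of (III).

\section{Conclusion}

The measures of \cite{MM} are the first layer of a binary hierarchy, generated by the rule (\ref{dbl}). Each layer gives new sum formulas, and for $t\neq0$ each transform is inverted by another member of the hierarchy. The question of when the measure is Gaussian is now settled by an explicit list for weights that are roots of unity and for weights in $\{0,1\}$. For all weights of at most exponential growth it is settled by a criterion.

\bigskip

{\bf Open questions:}

\begin{itemize}
\item[1)] Does the condition $|\alpha_R|=1$ alone force the standard covariance, up to rescaling? Our argument in section \ref{cov} uses Galois conjugation and does not cover arbitrary phases.

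\item[2)] What is the full list when zeros and roots of unity are allowed together? The covariance is still given by (\ref{three}), but there are more series $f$. For example, take $\ell=3$ and $\varphi=1-e^{2\pi\ii/3}x^2$. Then $\sum D_{ss'}x^sy^{s'}=(x-y)(1-e^{4\pi\ii/3}xy)$, so by (\ref{raw}) this step also preserves the class.

\item[3)] Do (\ref{fact}) and (\ref{T3}) have Macdonald deformations? The Pfaffian derivation given here is specific to Schur functions.
\end{itemize}

\end{document}
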